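# Gradings on Albert algebras and on $F_4$ over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every field $k$ and every abelian group $G$, we classify the nontrivially $G$-graded Albert algebras over $k$ up to isomorphism. We also classify the fine gradings up to equivalence. All forms, including division algebras, and all characteristics, including 2, are allowed. This classifies the diagonalizable subgroup schemes of all groups of type $F_4$ and, in characteristic not 2, the gradings on all Lie algebras of type $F_4$.

## 1. Introduction

### 1.1. Previous results

Draper and Martín [DM] classified the nontoral gradings on the Albert algebra and on $\mathfrak f_4$ up to equivalence, over algebraically closed fields of characteristic 0. They found four fine gradings, with groups $\mathbb Z^4$, $\mathbb Z\times\mathbb Z_2^3$, $\mathbb Z_2^5$ and $\mathbb Z_3^3$.

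The strongest later result known to me is that of Elduque and Kochetov [EK1, EK2]. Over algebraically closed fields of characteristic not 2, they classified all $G$-gradings up to isomorphism and all fine gradings up to equivalence.

There are also results in special cases. Calderón, Draper and Martín [CDM] classified the fine gradings over $\mathbb R$. Over algebraically closed fields of any characteristic, gradings by finite cyclic groups are described by Kac coordinates (Serre [Se]; Kochetov and Yadav [KY]). Gradings on octonion algebras over any field were described by Elduque [E].

Here we remove all hypotheses on the field. The proofs use no computer calculation and do not use the earlier classifications for the Albert algebra.

### 1.2. Conventions

Throughout, $k$ is a field and $G$ is an abelian group, written additively. *Homogeneous elements are nonzero.* A quadratic form is *nondegenerate* if its polar form is.

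In characteristic 2, Albert algebras are understood as quadratic Jordan algebras. An Albert algebra $J$ is determined by its cubic norm $N$ and its unit $1$. The group scheme $\mathbf{Aut}(J)$ is the stabilizer of $N$ and $1$ in $\mathbf{GL}(J)$.

A $G$-grading $J=\bigoplus J_g$ is the same as a morphism $\widehat G\to\mathbf{Aut}(J)$, where $\widehat G$ is the diagonalizable group scheme with character group $G$. Concretely, $1\in J_0$, and in a homogeneous basis every monomial of $N$ has total degree $0$.

Graded algebras are *isomorphic* if some algebra isomorphism preserves degrees, and *equivalent* if some algebra isomorphism maps components onto components. A grading is *fine* if no abelian group grading properly refines it.

A graded Albert, octonion or central simple algebra is *graded-division* if its norm is nonzero on every homogeneous element. A graded quadratic form with this property is *graded-anisotropic*. The graded-division octonion algebras and central simple algebras of degree 3 are listed in Lemma 2.1.

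### 1.3. The models

Let $C$ be an octonion algebra with norm $n=n_C$ and trace $t$. Let $a_1,a_2,a_3\in k^\times$ satisfy $a_1a_2a_3=1$. Denote by $\mathcal H(C;a)$ the space of elements $x=\sum_{i=1}^3(\xi_iE_i+\iota_i(c_i))$, with $\xi_i\in k$ and $c_i\in C$, equipped with the cubic form
$$N(x)=\xi_1\xi_2\xi_3-\sum_i a_i\xi_i\,n(c_i)+t(c_1c_2c_3).$$
With unit $E_1+E_2+E_3$, this is a reduced Albert algebra. Any other element of norm 1 may be taken as the unit; the result is again an Albert algebra, an isotope.

If $C$ is $G$-graded and $b_1+b_2+b_3=0$ in $G$, then $N$ has degree 0 for the assignment
$$\deg E_i=-2b_i,\qquad \deg\iota_i(c)=\deg c+b_i. \tag{1}$$
For $\alpha\in k^\times$ and $\beta\in G$ with $2\beta=0$, let $\langle\alpha,\beta\rangle n_C$ denote the space $C$ with quadratic form $\alpha n_C$ and all degrees shifted by $\beta$.

**Type I.** Let $\mathbf T$ be a split maximal torus of automorphisms of the split Albert algebra. Let $X\cong\mathbb Z^4$ be its character group and $W$ its Weyl group. For $\lambda\in\operatorname{Hom}(X,G)$, let $J_{\rm I}(\lambda)$ be the split Albert algebra with the weight space of $\chi$ placed in degree $\lambda(\chi)$.

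**Type II.** Let $C$ be graded-division and let $h\in G$. Then $J_{\rm II}(C,h)$ is $\mathcal H(C;(-1,1,-1))$ with unit $E_1+\iota_1(1)$, graded by (1) with $b=(0,h,-h)$.

**Type III.** Let $C$ be graded-division. Suppose that $2b_i=0$ for all $i$, and that
$$q=\langle a_1,b_1\rangle n_C\perp\langle a_2,b_2\rangle n_C\perp\langle a_3,b_3\rangle n_C$$
is graded-anisotropic. Then $J_{\rm III}(C;a,b)$ is $\mathcal H(C;a)$ with unit $E_1+E_2+E_3$, graded by (1).

**Type IV.** Let $A$ be a graded-division central simple algebra of degree 3. Let $c\in k^\times$, and let $g\in G\setminus\operatorname{Supp}A$ have order 3. Then $J_{\rm IV}(A,c,g)$ is the first Tits construction $J(A,c)=A^3$, with unit $(1,0,0)$ and norm
$$N(x_0,x_1,x_2)=\operatorname{Nrd}x_0+c\operatorname{Nrd}x_1+c^{-1}\operatorname{Nrd}x_2-\operatorname{Trd}(x_0x_1x_2).$$
The degrees in the three copies of $A$ are shifted by $0$, $g$ and $-g$.

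**Type V.** An Albert division algebra with the trivial grading.

### 1.4. The new results

**Theorem A.** *Over any field, every $G$-graded Albert algebra is isomorphic to an algebra of exactly one of the types I–V. Moreover:*

1. *$J_{\rm I}(\lambda)\cong J_{\rm I}(\lambda')$ if and only if $\lambda'\in W\lambda$.*
2. *$J_{\rm II}(C,h)\cong J_{\rm II}(C',h')$ if and only if $C\cong C'$ as graded algebras and $h'\in\pm h+\operatorname{Supp}C$.*
3. *$J_{\rm III}(C;a,b)\cong J_{\rm III}(C';a',b')$ if and only if $C\cong C'$ as graded algebras and $q\cong q'$ as graded quadratic spaces.*
4. *The support $U$ of an algebra of type IV is an elementary abelian 3-group of rank 1, 2 or 3. Fix any decomposition $U=U_0\oplus\langle g\rangle$ with $g\neq0$. Then the algebra is isomorphic to some $J_{\rm IV}(A,c,g)$ with $\operatorname{Supp}A=U_0$. The graded isomorphism class of $A$ and the coset $c\operatorname{Nrd}(A_0^\times)$ are complete invariants.*

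Thus every nontrivial grading is classified by composition algebras, quadratic forms and associative algebras of degree 3. We make no claim about isomorphisms within type V, which is the ungraded classification problem for Albert division algebras.

To state the result on fine gradings, we use the following notation.

- If $\operatorname{char}k\ne2$, put $r=3$, $D=k$ and $Q_2(D)=k^\times/k^{\times2}$. If $\operatorname{char}k=2$, put $r=2$, let $D$ range over the separable quadratic field extensions of $k$, and put $Q_2(D)=k^\times/N_{D/k}(D^\times)$.
- If $k$ contains a primitive cube root of unity, put $m=3$, $L=k$ and $Q_3(L)=k^\times/k^{\times3}$. Otherwise put $m=2$, let $L$ range over the cyclic cubic field extensions of $k$, and put $Q_3(L)=k^\times/N_{L/k}(L^\times)$.

Field extensions are taken up to isomorphism.

**Theorem B.** *The equivalence classes of finely graded Albert algebras over $k$ are parametrized, without repetition, as follows.*

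| Type | Universal group | Parameters |
|---|---|---|
| I | $\mathbb Z^4$ | one class |
| II | $\mathbb Z\times\mathbb Z_2^r$ | $D$ and a subgroup $\Lambda_0\le Q_2(D)$ of rank $\le r$ |
| III | $\mathbb Z_2^{r+2}$ | $D$ and subgroups $\Lambda_0\le\Lambda\le Q_2(D)$ with $\operatorname{rk}\Lambda_0\le r$ and $\operatorname{rk}(\Lambda/\Lambda_0)\le2$ |
| IV | $\mathbb Z_3^m$ | $L$ and a subgroup $\Lambda\le Q_3(L)$ of rank $\le m$; two classes if $\operatorname{rk}\Lambda=m$, otherwise one |
| V | $0$ | an Albert division algebra that is not a first Tits construction, up to isomorphism |

The fine gradings by $\mathbb Z\times\mathbb Z_2^2$, $\mathbb Z_2^4$ and $\mathbb Z_3^2$ have no counterpart over algebraically closed fields. The last kind already occurs over $\mathbb Q$. Consequences for Lie algebras and for particular fields are in Section 7.

## 2. Preliminaries

### 2.1. Standard facts

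We use the following ungraded theory; see [GPR, Chapters VI, VII and IX], and also [KMRT].

An Albert algebra has a nondegenerate bilinear trace $T(x,y)$ and a quadratic adjoint $x^\#$, with polarization $x\times y$. Put $T(x)=T(x,1)$ and $S(x)=T(x^\#)$. The derivative of $N$ at $x$ is $T(x^\#,\cdot)$, and the full polarization of $N$ is $N(x,y,z)=T(x\times y,z)$. We have
$$x\times1=T(x)1-x,\qquad T(x\times y)=T(x)T(y)-T(x,y),\qquad x^{\#\#}=N(x)x,$$
$$(x\times y)^\#+x^\#\times y^\#=T(x^\#,y)y+T(x,y^\#)x, \tag{2}$$
$$x^\#\times(x\times y)=N(x)y+T(x^\#,y)x. \tag{3}$$
All these operations respect any grading. In particular, for $x\in J_g$, the conditions $T(x)\ne0$, $S(x)\ne0$ and $N(x)\ne0$ force $g=0$, $2g=0$ and $3g=0$ respectively.

Call $x\neq0$ *singular* if $x^\#=0$. A singular element is *null* if its trace is 0, and an *elementary idempotent* if its trace is 1. A *frame* consists of three elementary idempotents with sum 1.

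**Peirce decomposition.** For an elementary idempotent $e$, put
$$M(e)=e\times J,\qquad P(e)=\{x: e\times x=0,\ T(x)=0\}.$$
Then $J=ke\oplus P(e)\oplus M(e)$, with summands of dimensions $1,16,10$. The form $S$ is nondegenerate on $M(e)$. The element $1-e$ lies in $M(e)$ and $S(1-e)=1$. For $z\in M(e)$,
$$z^\#=S(z)e,\qquad N(e+z)=S(z),\qquad S(1-e,z)=T(z).$$
For $x\in P(e)$ we have $N(x)=0$ and $x^\#\in M(e)$. If $e'\in M(e)$ is an elementary idempotent, then $(e,e',1-e-e')$ is a frame.

**Coordinatization.** A *triple* $(e_1,e_2,e_3)$ consists of singular elements with $N(e_1+e_2+e_3)=1$. Since $N(\sum\xi_ie_i)=\xi_1\xi_2\xi_3$, a triple is a frame in the isotope with unit $\sum e_i$.

Let $(i,j,l)$ always denote a cyclic permutation of $(1,2,3)$. Put
$$V_i=\{x:x\times e_j=x\times e_l=0\},\qquad n_i(x)=-N(e_i+x)\quad(x\in V_i).$$
These are nondegenerate 8-dimensional quadratic spaces, and they depend only on $N$ and the triple.

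Jacobson's coordinatization theorem [GPR, §37], applied in the isotope, says the following. Given $x_i\in V_i$ with $a_i=n_i(x_i)\ne0$ for $i=1,2$, put $a_3=(a_1a_2)^{-1}$. Then $(J,N)$ can be identified with some $\mathcal H(C;a)$ so that $e_i=E_i$, $V_i=\iota_i(C)$, $x_1=\iota_1(1)$ and $x_2=\iota_2(1)$.

Define $*:V_j\times V_l\to V_i$ by $n_i(z,x*y)=N(z,x,y)$ for $z\in V_i$. In coordinates,
$$\iota_j(c)*\iota_l(d)=a_i^{-1}\iota_i(\overline{cd}),\qquad\text{so}\qquad n_i(x*y)=n_j(x)n_l(y). \tag{4}$$
If the triple is a frame, then for $z_i\in V_i$,
$$\Big(\sum(\xi_ie_i+z_i)\Big)^\#=\sum\Big(\big(\xi_j\xi_l-n_i(z_i)\big)e_i+z_j*z_l-\xi_iz_i\Big). \tag{5}$$
In that case $P(e_i)=V_j\oplus V_l$ and $M(e_i)=ke_j\oplus ke_l\oplus V_i$.

**Groups.** The assignment $J\mapsto\mathbf{Aut}(J)$ is a bijection between the isomorphism classes of Albert algebras and of simple algebraic groups of type $F_4$. Maximal tori of these groups are their own scheme-theoretic centralizers.

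For split $C$, the torus $\mathbf T$ fixes the $E_i$ and is diagonal on the elements $\iota_i(z)$, where $z$ runs through a Zorn basis of $C$. The weights of these 24 elements are the short roots $\pm\varepsilon_i$ and $\frac12(\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4)$, which generate $X$. By the Zorn multiplication table, the cross product of two of them is nonzero whenever the sum of their weights is a short root.

The group $\mathbf Z(J)$ of degree-preserving automorphisms is the centralizer of a diagonalizable subgroup, so it is smooth [CGP, A.8.10]. Its maximal $k$-split tori are therefore conjugate under $\mathbf Z(J)(k)$ [CGP, C.2.3].

### 2.2. The coefficient algebras

The following lemma is known; for part (a) compare [E].

**Lemma 2.1.** *(a) Graded-division octonion algebras $C$ are classified by the following data:*

- *the support $H$, an elementary abelian 2-subgroup of $G$;*
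- *the composition algebra $D=C_0$, of dimension $8/|H|$, with nondegenerate anisotropic norm;*
- *the homomorphism $\mu:H\to k^\times/n(D^\times)$ sending $\deg x$ to the class of $n(x)$.*

*All such data occur, and $|H|\le2^r$. The graded quadratic space $n_C$ determines $C$.*

*(b) A graded-division central simple algebra $A$ of degree 3 is of one of the following kinds.*

1. *It is a trivially graded division algebra.*
2. *Its support is $\langle g_1\rangle\cong\mathbb Z_3$, and $L=A_0$ is a cyclic cubic field. A homogeneous $y\in A_{g_1}$ induces, by conjugation, a generator $\sigma$ of $\operatorname{Gal}(L/k)$. Complete invariants are $(L,\sigma)$ and $\operatorname{Nrd}y$ modulo $N_{L/k}(L^\times)$.*
3. *Its support is $\langle g_1,g_2\rangle\cong\mathbb Z_3^2$, and $A_0=k$. Homogeneous $x\in A_{g_1}$ and $y\in A_{g_2}$ satisfy $yx=\zeta xy$, with $\zeta$ a primitive cube root of unity. Complete invariants are $\zeta$ and the classes of $\operatorname{Nrd}x$ and $\operatorname{Nrd}y$ modulo cubes.*

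*All values of these invariants occur.*

*Proof.* In both parts, multiplication by a homogeneous element is bijective. So the support is a subgroup, and each component is the identity component times any of its nonzero elements. Nonvanishing of the norm shows that the support is killed by 2 in (a) and by 3 in (b).

(a) Distinct components are orthogonal. Hence $n|_D$ is nondegenerate, which forces $\dim D\ge2$ in characteristic 2. Choose homogeneous elements $x_i$ whose degrees form a basis of $H$. They exhibit $C$ as the iterated Cayley–Dickson double of $D$ with parameters $-n(x_i)$. Each parameter can be changed by any element of $n(D^\times)$, and every such iterated double is graded-division. Finally, $n_C$ determines $H$, $\mu$ and $n|_D$, and a composition algebra is determined by its norm.

(b) The algebra $A_0$ is a division algebra of dimension 9, 3 or 1. In the last two cases it is a field, and noncommutativity of $A$ forces $\sigma\neq1$, respectively $\zeta\ne1$. An element $y$ of nonzero degree satisfies $y^3=\operatorname{Nrd}y\in k^\times$; in particular $\zeta^3=1$. We obtain the usual presentations of cyclic and symbol algebras. Each of the generators $x,y$ is unique up to a factor in $A_0^\times$. ∎

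We call $\sigma$, respectively $\zeta$, the *orientation* of $A$ with respect to the chosen basis of its support.

### 2.3. Graded coordinates

**Lemma 2.2.** *Let $(e_1,e_2,e_3)$ be a triple of homogeneous elements in a graded Albert algebra. Then each $V_i$ is a graded subspace. For homogeneous $x\in V_j$ and $y\in V_l$, the product $x*y$ is zero or has degree $\deg x+\deg y-\deg e_i$.*

*Suppose we coordinatize at homogeneous $x_1,x_2$ of degrees $b_1,b_2$, and put $b_3=-b_1-b_2$. Then $C$ has an algebra grading for which (1) holds.*

*Proof.* The space $V_i$ is an intersection of kernels of homogeneous linear maps. The form $n_i$ pairs two degrees only if their sum is $-\deg e_i$. This gives the degree of $x*y$. It also gives $\deg e_i=-2b_i$ for $i=1,2$. The same holds for $i=3$, since $N(e_1,e_2,e_3)=1$ forces $\sum\deg e_i=0$.

Subtract $b_i$ from the degrees on $V_i$. Now $*$ adds degrees, and the forms $n_i$ have degree 0. So do $\iota_1(1)$, $\iota_2(1)$ and $\iota_3(1)=a_3\,x_1*x_2$.

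We obtain three vector space gradings on $C$, each stable under $c\mapsto\bar c=n(c,1)1-c$. Taking $c=1$ or $d=1$ in (4) shows that they coincide. Then (4) shows that the common grading is an algebra grading. ∎

The proof of Theorem A has three cases: there is a homogeneous null element (Section 3); there is none, but some homogeneous element has norm zero (Section 4); the algebra is graded-division (Section 5).

## 3. Algebras with a homogeneous null element

**Lemma 3.1.** *If $J$ has a homogeneous null element, then it has a homogeneous triple $(e_1,e_2,e_3)$ with $\deg e_1=0$ and $1-e_1\in V_1$.*

*Proof.* Let $u\in J_g$ be null, and choose $y\in J_{-g}$ with $T(u,y)=1$. If $g\ne0$, then $T(u,y^\#)=0$ by degrees. If $g=0$, we arrange this by adding a scalar to $y$, since
$$T(u,y+\tau1)=1,\qquad T\big(u,(y+\tau1)^\#\big)=T(u,y^\#)-\tau.$$

By (2), $(u\times z)^\#=T(u,z^\#)u$ for all $z$. Hence $e=-u\times y\in J_0$ satisfies $e^\#=0$, and also $T(e)=1$. Polarizing the same identity at $z=y$ and $z=1$ gives
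$$e\times u=(u\times y)\times(u\times1)=T(u,y\times1)u=-u.$$
So $u\in M(e)$.

Put $f=1-e$. Since $S(u)=0$ and $S(f)=1$, the vectors $u,f$ are linearly independent. Choose $v_0\in M(e)$ with $S(u,v_0)=1$ and $S(f,v_0)=0$. Both conditions persist when $v_0$ is replaced by its component of degree $-g$, so we make this replacement.

The element $v=v_0-S(v_0)u$ has degree $-g$, because $S(v_0)\ne0$ forces $2g=0$. We have
$$S(v)=0,\qquad S(u,v)=1,\qquad S(f,u)=S(f,v)=0.$$
Thus $v$ is singular, $N(e+u+v)=1$, and $f\times u=f\times v=0$. The triple $(e,u,v)$ has the required properties. ∎

**Lemma 3.2.** *Let $(e_1,e_2,e_3)$ be any homogeneous triple with $\deg e_1=0$ and $f=1-e_1\in V_1$.*

*(a) If $V_2$ contains a homogeneous isotropic vector, then $J$ is of type I.*

*(b) Otherwise, for every $h\in\operatorname{Supp}V_2$ we have $J\cong J_{\rm II}(C,h)$, where $C$ is graded-division and $n_C\cong(V_1,-n_1)$ as graded quadratic spaces.*

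*Proof.* Note that $n_1(f)=-N(1)=-1$.

(b) Choose $x_2\in V_2$ homogeneous of degree $h$. Replacing $(e_2,e_3)$ by $(\tau e_2,\tau^{-1}e_3)$ multiplies $n_2$ by $\tau$, so we may assume $n_2(x_2)=1$. Apply Lemma 2.2 to $f$ and $x_2$. We get $a=(-1,1,-1)$, $b=(0,h,-h)$ and $1=E_1+\iota_1(1)$. The hypothesis on $V_2$ says that $C$ is graded-division.

(a) Let $x\in V_2$ be homogeneous and isotropic. Choose a homogeneous $y\in V_2$ with $n_2(x,y)=1$, and put $x'=y-n_2(y)x$. Then $x'$ is isotropic. It is homogeneous, because $n_2(y)\ne0$ forces $\deg y=\deg x$.

Coordinatize at $f$ and $x+x'$; the latter need not be homogeneous. Then $x=\iota_2(p)$ and $x'=\iota_2(p')$, where $p+p'=1$ and $n(p)=n(p')=0$. Thus $p$ and $p'=\bar p$ are complementary idempotents, and $C$ is split.

We now use (4) and the homogeneity of $*$ to build a homogeneous basis.

- The products $f*x$ and $f*x'$ show that $\iota_3(p')$ and $\iota_3(p)$ are homogeneous. The products $\iota_2(p)*\iota_3(p)$ and $\iota_2(p')*\iota_3(p')$ do the same for $\iota_1(p')$ and $\iota_1(p)$.
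- The space $\iota_1(pCp')$ is the common kernel on $V_1$ of $z\mapsto\iota_3(p')*z$ and $z\mapsto z*\iota_2(p)$. So it is graded. Choose a basis $w_1,w_2,w_3$ of $pCp'$ with each $\iota_1(w_s)$ homogeneous.
- The products $\iota_3(p)*\iota_1(w_s)$ and $\iota_1(w_s)*\iota_2(p')$ show that all $\iota_i(w_s)$ are homogeneous. The products $\iota_j(w_s)*\iota_l(w_{s'})$ then show that all $\iota_i(w_sw_{s'})$ with $s\ne s'$ are homogeneous.

Up to scalars, $p,p',w_1,w_2,w_3,w_2w_3,w_3w_1,w_1w_2$ is a Zorn basis of $C$. Its images under the $\iota_i$, together with the $E_i$, form a homogeneous basis of $J$. In this basis $N$ has the same monomials as in the standard split model.

Hence $N$ is preserved by a diagonal torus of rank 6. It is generated by $\mathbf T$ and by the maps
$$E_i\mapsto\tau_i^{-2}E_i,\qquad\iota_i(c)\mapsto\tau_i\iota_i(c),\qquad\tau_1\tau_2\tau_3=1.$$
The unit is $1=E_1+\iota_1(p)+\iota_1(p')$. The characters of the torus on these three vectors have trivial product, since the corresponding monomial occurs in $N$. So the stabilizer of $1$ contains a split torus $\mathbf T'\subset\mathbf{Aut}(J)$ of rank 4.

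It follows that $J$ is split and that $\mathbf T'$ is conjugate to the standard torus. The group $\widehat G$ acts diagonally in our basis, so it centralizes $\mathbf T'$ and therefore maps into $\mathbf T'$. ∎

**Proposition 3.3.** *An algebra has a homogeneous null element if and only if it is of type I or II. These two types are disjoint, and parts 1 and 2 of Theorem A hold.*

*Proof.* Lemmas 3.1 and 3.2 give one implication. Conversely, vectors of nonzero weight are null in type I, and $E_2$ is null in type II.

For the remaining statements we use maximal split tori of $\mathbf Z(J)$. This adapts the use of maximal tori over algebraically closed fields in [EK2, EK3].

In type I, $\mathbf T$ is a maximal split torus of $\mathbf Z(J)$. By conjugacy, an isomorphism $J_{\rm I}(\lambda)\to J_{\rm I}(\lambda')$ can be chosen to normalize $\mathbf T$. Then $\lambda'\in W\lambda$. The converse holds because $W$ has representatives over $k$.

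In type II, let $\mathbf R\cong\mathbf G_m\subset\mathbf Z(J)$ act with weights $0,1,-1,-2,2$ on
$$kE_1\oplus V_1,\qquad V_2,\qquad V_3,\qquad kE_2,\qquad kE_3$$
respectively. We claim that $\mathbf R$ is a maximal split torus of $\mathbf Z(J)$.

Let $\mathbf R_1\supset\mathbf R$ be a split torus of $\mathbf Z(J)$. It preserves the five subspaces. Let $\alpha$ be its weight on $E_2$. The space $V_2$ has a basis of $G$-homogeneous weight vectors $x$, and each has $N(E_2+x)\ne0$. So the weight $\beta$ of $x$ satisfies $2\beta=-\alpha$, and is thus independent of $x$. Duality under $T$ gives the weights $-\beta$ on $V_3$ and $-\alpha$ on $E_3$.

Every nonzero $w\in kE_1\oplus V_1$ has $N(w,E_2,E_3)\ne0$ or $N(w,V_2,V_3)\ne0$. So the only weight on this space is 0. All weights are therefore multiples of $\beta$, and $\mathbf R_1=\mathbf R$. This proves the claim. Since the maximal split tori have ranks 4 and 1, types I and II are disjoint.

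By conjugacy, an isomorphism $J_{\rm II}(C,h)\to J_{\rm II}(C',h')$ can be chosen to preserve all $\mathbf R$-weights or to negate them all. It then preserves the pair of lines $\{kE_2,kE_3\}$, so it maps $V_1$ to $V_1'$. It maps $V_2$ to $V_2'$ or $V_3'$.

In type II we have $N(\tau1+\iota_1(c))=\tau\,n(\tau+c)$, so $S(\iota_1(c))=n(c)$. Hence $n_C\cong n_{C'}$, and $C\cong C'$ by Lemma 2.1. Comparing the supports of $V_2$ and its image gives $h'\in\pm h+\operatorname{Supp}C$.

Conversely, apply Lemma 3.2(b) to the triples $(E_1,E_2,E_3)$ and $(E_1,E_3,E_2)$ of $J_{\rm II}(C,h)$. This realizes every $h'\in\pm h+\operatorname{Supp}C$. The new coordinate algebra has graded norm $n_C$, so it is isomorphic to $C$. ∎

## 4. Type III

Part 3 of Theorem A is a graded analogue of the classification of reduced Albert algebras by Springer [Sp] and Racine [R]. Our proof follows the pattern of Witt's chain equivalence.

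**Proposition 4.1.** *An algebra is of type III if and only if it is not graded-division and has no homogeneous null element. Part 3 of Theorem A holds.*

*Proof.* **Step 1: type III has the two properties.** It is not graded-division, since $N(E_1)=0$. Suppose that $u=\sum(\xi_iE_i+z_i)$ is homogeneous and null. By (5),
$$n_i(z_i)=\xi_j\xi_l,\qquad\xi_1+\xi_2+\xi_3=0.$$
We find a homogeneous isotropic vector for $q$, which is a contradiction.

If all $\xi_i$ vanish, take $u$. Otherwise $\deg u=0$. If no $\xi_i$ vanishes, take $\sum\xi_iz_i$; it is nonzero, and its value is $\xi_1\xi_2\xi_3\sum\xi_i=0$. In the remaining case we may assume $\xi_1=0$ and $\xi_2=-\xi_3\ne0$. Then $n_1(z_1)=-\xi_2^2$. By (4), we can take $\xi_2y+z_1*y$ for any homogeneous $y\in V_2$.

For the rest of the proof, let $J$ have the two properties. All frames considered will lie in $J_0$.

**Step 2: changing frames.** Every homogeneous singular element has nonzero trace, so it is a multiple of an elementary idempotent in $J_0$. Such an idempotent $e_1$ exists: if $x$ is homogeneous and $N(x)=0$, then $x$ or $x^\#$ is singular. We claim:

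> $(\dagger)$ For any elementary idempotent $e_1\in J_0$ and any homogeneous $x\in P(e_1)$, there is a frame $(e_1,e_2,e_3)$ with $x\in V_2$.

Indeed, $T(x)=0$ implies $x^\#\ne0$, and $N(x)=0$ implies that $x^\#$ is singular. So $S(x)\ne0$, and $e_2=x^\#/S(x)$ is an elementary idempotent in $M(e_1)\cap J_0$. Put $e_3=1-e_1-e_2$. Identity (3) with $y=1$ gives $e_2\times x=-x$. Since $1\times x=-x$ and $e_1\times x=0$, we get $e_3\times x=0$. This proves $(\dagger)$.

In particular, frames exist. For any frame, each $V_i$ is graded-anisotropic, because its nonzero isotropic vectors are null. Lemma 2.2 gives coordinates $(C;a,b)$ with $C$ graded-division and $2b_i=0$. The associated form $q$ is $-S$ on $V_1\oplus V_2\oplus V_3$.

**Step 3: $C$ and $q$ do not depend on the choices.** Say that a graded quadratic form *represents* $(\alpha,\beta)$ if it takes the value $\alpha$ on a homogeneous vector of degree $\beta$. If $\langle\alpha,\beta\rangle n_C$ represents $(\alpha',\beta')$ at $c\in C$, multiplication by $c$ gives
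$$\langle\alpha',\beta'\rangle n_C\cong\langle\alpha,\beta\rangle n_C. \tag{6}$$
Consequently, $\langle\alpha,\beta\rangle n_C\cong\langle\alpha',\beta'\rangle n_{C'}$ implies $n_C\cong n_{C'}$, and so $C\cong C'$. Thus any one of the graded quadratic spaces $V_i$ determines $C$.

Suppose that two frames share $e_1$. Their spaces $V_1$ and $V_1'$ are orthogonal complements of hyperbolic planes of degree 0 in $M(e_1)$. Witt cancellation, which holds for nondegenerate quadratic forms in every characteristic, gives a graded isometry $V_1\cong V_1'$. Also $V_2\oplus V_3=P(e_1)=V_2'\oplus V_3'$. So the two frames give isomorphic $C$ and isometric $q$.

Now let $e\ne e'$ be elementary idempotents in $J_0$. The element $e-e'$ has trace 0, so $e\times e'=-(e-e')^\#\ne0$. By (2), $e\times e'$ is singular. Hence it is a multiple of an elementary idempotent $e''\in M(e)\cap M(e')\cap J_0$.

There is thus a frame containing $e,e''$ and a frame containing $e',e''$. So any two frames are joined by a chain in which consecutive frames share an idempotent. This proves Step 3.

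**Step 4: every homogeneous value of $q$ occurs in some $V_1$.** Let $z=z_1+z_2+z_3$ be homogeneous, with $z_i\in V_i$. We find a frame whose first space represents $(q(z),\deg z)$.

If $y=z_2+z_3$ is zero, there is nothing to do. Otherwise $(\dagger)$ gives a frame $(e_1,e_2',e_3')$ with $y\in V_2'$. Let $z_1'$ be the image of $z_1$ under a graded isometry $V_1\cong V_1'$. Then $z_1'+y\in P(e_3')$ is homogeneous, with the same degree and value as $z$. Apply $(\dagger)$ again, keeping $e_3'$ fixed, and renumber the frame.

In particular $q(z)\ne0$. So $q$ is graded-anisotropic, and $J$ is of type III.

**Step 5: the isomorphism criterion.** Necessity follows from Step 3. Conversely, suppose that $C\cong C'$ and $q\cong q'$, where $q'$ comes from $(C';a',b')$.

By Step 4, $J$ has a frame whose $V_1$ represents $(a_1',b_1')$. By (6), $V_1\cong\langle a_1',b_1'\rangle n_{C'}$. All degrees are killed by 2, so distinct components are orthogonal and we may apply Witt cancellation in each degree. It follows that $(P(e_1),-S)$ represents $(a_2',b_2')$.

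Use $(\dagger)$ to move a representing vector into $V_2$. The new $V_1$ is isometric to the old one, so it still represents $(a_1',b_1')$. Lemma 2.2 gives $J\cong J_{\rm III}(C'';a',b')$, and Step 3 gives $C''\cong C\cong C'$. ∎

## 5. Graded-division Albert algebras

Graded first Tits constructions appear in [DM] and, in infinite dimension, as Yoshii's Albert tori [Y]. We show that they give all nontrivially graded graded-division Albert algebras, even when $k$ has no primitive cube root of unity.

**Proposition 5.1.** *An algebra is graded-division if and only if it is of type IV or V. Part 4 of Theorem A holds.*

*Proof.* Type V is graded-division. So is type IV, since each homogeneous element lies in one copy of $A$.

Conversely, let $J$ be graded-division, with support $U$. Every element of $U$ is killed by 3. For $x$ homogeneous of degree $g$, the Jordan operator $y\mapsto T(x,y)x-x^\#\times y$ is invertible and maps $J_h$ onto $J_{h+2g}$. So $U$ is a subgroup, and all components have dimension $27/|U|$. If $U=0$, then $J$ is of type V.

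Otherwise fix $U=U_0\oplus\langle g\rangle$ with $g\neq0$. The spaces
$$J^i=\bigoplus_{s\in U_0}J_{s+ig}$$
form a $\mathbb Z_3$-grading with components of dimension 9. For $a\in J^0$, define $\rho(a)\in\operatorname{End}(J^1)$ by $\rho(a)x=-a\times x$. Put
$$K=\bigcap_{a,b\in J^0}\ker[\rho(a),\rho(b)].$$
This is a $G$-graded subspace of $J^1$, and its formation commutes with extension of scalars.

**The $\mathbb Z_3$-grading over the algebraic closure $\bar k$.** A $\mathbb Z_3$-graded Albert algebra over $\bar k$ is not graded-division, because a cubic form in at least two variables has a nontrivial zero. It is not of type II or III, because $C$ would have trivial support and be an octonion division algebra over $\bar k$. By Propositions 3.3 and 4.1, it is some $J_{\rm I}(\lambda)$.

The homomorphism $\lambda$ is determined by $(\lambda(\varepsilon_1),\dots,\lambda(\varepsilon_4))\in\mathbb F_3^4$. Since $W$ contains all signed permutations, its orbit depends only on the number $d$ of nonzero entries. Reflection in $\frac12(\varepsilon_1+\dots+\varepsilon_4)$ identifies the cases $d=1$ and $d=4$. For $d=0$ and $d=2$, the component $J^0$ has dimension 27 and 15 respectively, so these cases do not occur here.

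Suppose that $\lambda=(1,0,0,0)$. The weights of $J^0$ are $0,\pm\varepsilon_2,\pm\varepsilon_3,\pm\varepsilon_4$. The weights of $J^1$ are $\varepsilon_1$ and the eight weights $\nu=\frac12(-\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\pm\varepsilon_4)$. The space $K_{\bar k}$ is $\mathbf T$-stable, so it is a sum of weight lines.

The line of weight $\varepsilon_1$ is stable under every $\rho(a)$, so it lies in $K_{\bar k}$. Now take $a,b$ of weights $\varepsilon_2,-\varepsilon_2$. For each $\nu$, exactly one of $\nu\pm\varepsilon_2$ is a weight. So exactly one of $\rho(a)\rho(b)$ and $\rho(b)\rho(a)$ is nonzero on the line of weight $\nu$.

Hence $K_{\bar k}$ is the singular line of weight $\varepsilon_1$. Then $K$ is spanned by a $G$-homogeneous singular element of $J$, a contradiction. Therefore $d=3$.

The standard $\mathbb Z_3$-grading on $J(M_3(\bar k),1)$ also has components of dimension 9. In any first Tits construction,
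$$-a\times(0,x,0)=(0,ax,0),\qquad-a\times(0,0,x)=(0,0,xa), \tag{7}$$
where $a$ stands for $(a,0,0)$. So this grading has $K=0$, and it too has $d=3$. We may therefore identify $J_{\bar k}$ with $J(M_3(\bar k),1)$ as $\mathbb Z_3$-graded algebras.

**Descent to $k$.** By (7), $\rho$ is injective and its image is a unital subalgebra of $\operatorname{End}(J^1)$. Both properties descend to $k$. The rule $\rho(ab)=\rho(a)\rho(b)$ thus makes $J^0$ a central simple algebra $A$ of degree 3, with reduced norm $N|_{J^0}$. Since $\rho$ preserves $G$-degrees, $A$ is $G$-graded. It is graded-division with support $U_0$.

Choose a homogeneous $w\in J_g$, and put $c=N(w)$. Define
$$\Phi:J_{\rm IV}(A,c,g)\to J,\qquad(x_0,x_1,x_2)\mapsto x_0-x_1\times w-c^{-1}x_2\times w^\#.$$
This map preserves degrees and the unit. Over $\bar k$ we have $w=(0,v,0)$ with $\det v=c$, and $c^{-1}w^\#=(0,0,v^{-1})$. So $\Phi$ becomes
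$$(x_0,x_1,x_2)\mapsto(x_0,\ x_1v,\ v^{-1}x_2).$$
This is bijective and preserves the norm. Hence $\Phi$ is an isomorphism.

The graded algebra $A$ was constructed canonically from $J$, $U_0$ and $g+U_0$. By (7), this construction recovers $A$ from $J_{\rm IV}(A,c,g)$. Finally, $N(J_g\setminus0)=c\operatorname{Nrd}(A_0^\times)$, and $w$ may be any nonzero element of $J_g$. So the stated invariants are complete. ∎

Propositions 3.3, 4.1 and 5.1 together prove Theorem A.

## 6. Fine gradings

We first determine how the orientation depends on a basis. Over algebraically closed fields of characteristic not 2 or 3, the next lemma amounts to the known fact that the $\mathbb Z_3^3$-grading has Weyl group $\mathrm{SL}_3(\mathbb F_3)$ [EK2].

**Lemma 6.1.** *Let $J$ be of type IV with support $U\cong\mathbb Z_3^m$, where $m\in\{2,3\}$. To a basis $(g_1,\dots,g_m)$ of $U$, attach the orientation of the algebra $A$ defined by $U_0=\langle g_1,\dots,g_{m-1}\rangle$ and $g=g_m$. Changing the basis by a matrix $B$ raises the orientation to the power $\det B$.*

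*Proof.* For a change of basis of $U_0$, this is immediate from Lemma 2.1(b). Adding an element of $U_0$ to $g_m$ does not change $A$. By (7), replacing $g_m$ by $-g_m$ replaces $A$ by its opposite, which inverts the orientation.

These changes and the transposition of $g_{m-1}$ and $g_m$ generate $\mathrm{GL}_m(\mathbb F_3)$. So it remains to treat the transposition.

Let $F$ be the sum of the $J_s$ for $s\in\langle g_1,\dots,g_{m-2}\rangle$. This is a cubic étale subalgebra of $A$. Choose homogeneous $y\in J_{g_{m-1}}$ and $w\in J_{g_m}$. The orientation is encoded by the order 3 automorphism $\sigma(\ell)=y\ell y^{-1}$ of $F$. By (7), $\sigma$ is characterized by
$$y\times(\ell\times w)=\sigma(\ell)\times(y\times w)\qquad(\ell\in F).$$
Since $T(y)=T(\ell y)=0$ and $T(\ell)=\ell+\sigma(\ell)+\sigma^2(\ell)$, we compute in $A$ that
$$\ell\times y=\ell y+y\ell-T(\ell)y=-\sigma^2(\ell)y.$$
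Now (7) gives $w\times(\ell\times y)=\sigma^2(\ell)\times(w\times y)$. So exchanging $y$ and $w$ inverts $\sigma$. ∎

**Proof of Theorem B.** Call the following gradings *standard*.

- Type I: $G=X$ and $\lambda=\mathrm{id}$.
- Type II: $G=\mathbb Z\times H$, with $H=\operatorname{Supp}C\cong\mathbb Z_2^r$ and $h=(1,0)$.
- Type III: $G=\mathbb Z_2^2\times H$, with $H$ as above and $b_1,b_2,b_3$ the nonzero elements of $\mathbb Z_2^2$. Here $q$ is graded-anisotropic for every $a$.
- Type IV: $G=\operatorname{Supp}J\cong\mathbb Z_3^m$.
- Type V: $G=0$, and $J$ is not a first Tits construction.

**Every grading has a standard refinement.** This is clear in type I.

In types II and III, $C_0$ is obtained by doubling from $k$ if $\operatorname{char}k\ne2$, and from a separable quadratic subfield if $\operatorname{char}k=2$. So the grading of $C$ refines to a graded-division $\mathbb Z_2^r$-grading. The corresponding standard grading refines that of $J$.

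In type IV, a division algebra of degree 3 is cyclic by Wedderburn's theorem. So kind 1 in Lemma 2.1(b) refines to kind 2. If $m=3$, Kummer theory refines kind 2 to kind 3.

Finally, a trivially graded division algebra that is a first Tits construction refines to type IV.

**Standard gradings are fine.** In type I, the diagonalizable group of a refinement preserves the weight spaces. So it centralizes $\mathbf T$ and maps into $\mathbf T$, and the refinement is not proper.

For the other types, note that refining a grading can only shrink $\mathbf Z(J)$ and the set of homogeneous elements.

- A refinement of a standard type II grading still has the homogeneous null element $E_2$, and its maximal split tori have rank at most 1. So it is of type II. Such a grading has at most $3\cdot2^r+2$ components, and the standard one attains this bound.
- A refinement of a standard type III grading has no homogeneous null element, and has homogeneous elements of norm zero in $V_1$. So it is of type III. Such a grading has at most $3\cdot2^r+1$ components, and the standard one attains this bound.
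- A refinement of a graded-division grading is graded-division. By Proposition 5.1 and Lemma 2.1(b), it has at most $3^m$ components, and it is trivial unless $J$ is a first Tits construction. This settles types IV and V.

Thus the fine gradings are exactly the standard ones, up to equivalence.

**The standard groups are universal.** Suppose the same decomposition is also a $G'$-grading. We must show that its degrees are given by a homomorphism $G\to G'$. For type I this was just shown, and for type V it is trivial.

In types II and III, apply Lemma 2.2 to the $G'$-grading and the given coordinates. We obtain a $G'$-grading of $C$ with the same components. Since $C_sC_{s'}=C_{s+s'}$, it comes from a homomorphism $H\to G'$. The component containing the unit has degree 0. This gives $b_1'=0$ in type II, and $2b_i'=0$ in type III. So the homomorphism extends to $G$ as required.

In type IV, let $\delta:G\to G'$ be the degree map. The Jordan operators used in Section 5 give $\delta(h+2g)=\delta(h)+2\delta(g)$. Since $\delta(0)=0$ and $2G=G$, the map $\delta$ is additive.

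It follows that two standard gradings are equivalent exactly when they become isomorphic after an isomorphism of their grading groups. It remains to list the orbits of $\operatorname{Aut}(G)$ on the isomorphism classes.

**Type II.** By Theorem A and Lemma 2.1, the isomorphism classes correspond to pairs $(D,\mu)$ with $\mu\in\operatorname{Hom}(H,Q_2(D))$. The group $\operatorname{Aut}(G)$ acts through the whole of $\mathrm{GL}(H)$. The orbit of $\mu$ is determined by its image $\Lambda_0$.

**Type III.** The subgroup $H$ is recovered from $\operatorname{Supp}J=\{0\}\cup(G\setminus H)$. Extend $\mu$ to $G$ by $\mu(b_i+s)=a_i\mu(s)$ for $s\in H$. This is a homomorphism, because $a_1a_2a_3=1$ and $Q_2(D)$ is killed by 2.

For $g\notin H$, the class $\mu(g)$ is the set of values of $q$ on $J_g\setminus0$. By Theorem A, $(D,H,\mu)$ is a complete invariant, and every $\mu\in\operatorname{Hom}(G,Q_2(D))$ occurs. By linear algebra, the $\mathrm{GL}(G)$-orbit of $(H,\mu)$ is determined by $\Lambda_0=\mu(H)$ and $\Lambda=\mu(G)$. The possible pairs are exactly those in the table.

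**Type IV.** Put $L=J_0$. The map $\mu:G\to Q_3(L)$ given by $\mu(g)=N(J_g\setminus0)$ is a homomorphism, by the norm formula for the Tits construction.

Fix a basis of $G$. By Theorem A and Lemma 2.1, the field $L$, the orientation and $\mu$ are complete invariants, and they can be prescribed freely. For each $L$ there are two orientations, and they are not isomorphic, since $\operatorname{Gal}(L/k)$ is abelian.

By Lemma 6.1, the equivalence classes with given $L$ are the $\mathrm{SL}_m(\mathbb F_3)$-orbits on $\operatorname{Hom}(G,Q_3(L))$. The homomorphisms with a given image $\Lambda$ form one $\mathrm{GL}_m(\mathbb F_3)$-orbit. If $\operatorname{rk}\Lambda<m$, the stabilizer contains an element of determinant $-1$, so there is one $\mathrm{SL}_m$-orbit. If $\operatorname{rk}\Lambda=m$, the stabilizer is trivial, so there are two. ∎

## 7. Consequences

**Corollary 7.1.** *For every simple group $\mathbf G$ of type $F_4$ over any field $k$, Theorem A classifies the morphisms from diagonalizable group schemes to $\mathbf G$ up to $\mathbf G(k)$-conjugacy. Theorem B classifies the maximal diagonalizable subgroup schemes. The two theorems also classify the $G$-gradings up to isomorphism, and the fine gradings up to equivalence, on:*

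1. *every $k$-form of $\mathfrak f_4$, if $\operatorname{char}k\ne2$;*
2. *every $k$-form of the 26-dimensional simple Lie algebra of type $D_4$ modulo its centre, if $\operatorname{char}k=2$.*

*Proof.* We have $\mathbf G\cong\mathbf{Aut}(J)$ for a unique $J$. For any finite-dimensional algebra, isomorphism classes of $G$-gradings correspond to conjugacy classes of morphisms from $\widehat G$ to the automorphism group scheme. Equivalence classes of fine gradings correspond to conjugacy classes of maximal diagonalizable subgroup schemes [EK1, §2.2].

It remains to know that these Lie algebras have smooth automorphism group schemes that are simple of type $F_4$. This can be checked over $\bar k$. In case 1 it is [EK1, §8], and the correspondence is $J\mapsto\operatorname{Der}J$. In case 2 the group was computed by Steinberg [St], and smoothness is proved in [KY]. ∎

**Corollary 7.2.** *Let $k$ be algebraically closed of characteristic 2. Every nontoral $G$-grading on the Albert algebra has support a subgroup isomorphic to $\mathbb Z_3^3$. Each such subgroup of $G$ supports exactly two isomorphism classes of nontoral gradings. There are exactly two fine gradings, with groups $\mathbb Z^4$ and $\mathbb Z_3^3$.*

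*Proof.* The toral gradings, those factoring through a torus, are the gradings of type I. By Lemma 2.1(a), types II and III are empty, and so is type V. In type IV only kind 3 of Lemma 2.1(b) occurs, and $\zeta$ is the only invariant. ∎

**Corollary 7.3.** *The numbers of equivalence classes of fine gradings, taken over all Albert $k$-algebras, are as follows.*

| $k$ | I | II | III | IV | Total |
|---|---|---|---|---|---|
| algebraically closed, characteristic $\ne2,3$ | 1 | 1 | 1 | 1 | 4 |
| algebraically closed, characteristic 3 | 1 | 1 | 1 | 0 | 3 |
| algebraically closed, characteristic 2 | 1 | 0 | 0 | 1 | 2 |
| $\mathbb R$ | 1 | 2 | 3 | 0 | 6 |
| $\mathbb F_q$, $q$ odd, $q\equiv1\pmod 3$ | 1 | 2 | 3 | 2 | 8 |
| $\mathbb F_q$, $q$ odd, $q\not\equiv1\pmod3$ | 1 | 2 | 3 | 1 | 7 |
| $\mathbb F_{2^n}$, $n$ even | 1 | 1 | 1 | 2 | 5 |
| $\mathbb F_{2^n}$, $n$ odd | 1 | 1 | 1 | 1 | 4 |

*Proof.* Over these fields every cubic form in 27 variables is isotropic, so type V is empty. The other entries are counts of the subgroups in Theorem B. For finite fields, use that there is one extension of each degree and that its norm is surjective. ∎

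The first two rows recover the fine gradings of [DM] and [EK1], and the real case is the one treated in [CDM].
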